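\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=28mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{On the least mean value of the zeta function in short intervals on the line $\Re(s)=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Andersson determined $\inf_T\int_T^{T+\delta}|\zeta(1+it)|^{\pm1}dt$ with an error $O(\delta^4)$. We prove that these infima have complete expansions in powers of $\delta$, that the expansions converge, and we find the true size of the remainder. For example,
\[
\inf_T\int_T^{T+\delta}|\zeta(1+it)|^{-1}dt=\frac{e^{-\gamma}}4\delta^2
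\exp\Big(-\frac{\gamma^2+2\gamma_1}{24}\delta^2+\sum_{k\ge2}c_k\delta^{2k}+E(\delta)\Big),
\]
where $E(\delta)$ decays faster than every power of $\delta$ and $\limsup_{\delta\to0}\delta\log|E(\delta)|=-2\pi(1-\Theta)$. Here $\Theta$ is the supremum of the real parts of the zeros of $\zeta(s)$. The Riemann hypothesis holds if and only if $E(\delta)>0$ for all small $\delta$. The same results are proved for every $L^q$-norm and for the sup-norm.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Small values and universality}
The zeta-function has no zeros on the line $\Re(s)=1$, but it takes arbitrarily small and arbitrarily large values there \cite[Chapter VIII]{Tit}. On a line $\Re(s)=\sigma$ with $1/2<\sigma<1$, universality shows that such values can persist throughout an interval of any given length. On the line $\Re(s)=1$ they cannot. For long intervals this comes from the method of Balasubramanian and Ramachandra \cite{Ram}, and for arbitrarily short intervals it was proved by Andersson \cite{And1}. A form of universality survives if one may rescale the variable and add a constant \cite{And2}.

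\subsection{Lower bounds in short intervals}
For $0<q<\infty$ put
\[
m_q^\pm(\delta)=\inf_T\Big(\frac1\delta\int_T^{T+\delta}|\zeta(1+it)|^{\pm q}\,dt\Big)^{1/q},
\]
and define $m_\infty^\pm(\delta)$ with the sup-norm. Andersson \cite[Theorems 3, 7 and 8]{And1} proved that
\begin{equation}\label{old}
m_q^\pm(\delta)=C_\pm\delta\,\big(1+O(\delta^2)\big),\qquad C_+=\frac{\pi^2e^{-\gamma}}{24},\quad C_-=\frac{e^{-\gamma}}4 .
\end{equation}
His main theorem is the case $q=1$. The estimate appears in the same form in \cite{And3}, and we know of no sharper one.

\subsection{A convergent expansion}
Let $Z_+(s)=\zeta(2s)/\zeta(s)$ and $Z_-(s)=1/\zeta(s)$, and define $b_j=b_j^\pm$ by
\[
G(t)=\log\Big|\frac{Z_\pm(1+it)}{t\,Z_\pm'(1)}\Big|=\sum_{j\ge1}b_jt^{2j}
\]
for small real $t$. With $\gamma_1$ the first Stieltjes constant,
\[
b_1^-=-\gamma_1-\frac{\gamma^2}2=-0.0937\ldots,\qquad
b_1^+=b_1^--2\Big(\frac{\zeta'}\zeta\Big)'(2)=-1.862\ldots .
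\]
Put $\kappa=q/(q+1)$, with $\kappa=1$ when $q=\infty$. Our main result is the following.

\begin{thm}\label{T1}
There are polynomials $c_k\in\mathbb Q[\kappa,b_1,\dots,b_k]$, given by a recursion and beginning with
\[
c_1=\frac{b_1}{12},\qquad c_2=\frac{b_2}{80}+\frac{\kappa b_1^2}{360},
\]
and absolute constants $\delta_0,c>0$ with the following property. For either sign, $0<q\le\infty$ and $0<\delta\le\delta_0$, the series $A(\delta)=\sum_{k\ge1}c_k\delta^{2k}$ converges, and
\begin{equation}\label{defE}
m_q^\pm(\delta)=C_\pm\delta\exp\big(A(\delta)+E(\delta)\big),
\end{equation}
where $E(\delta)\ll\exp(-c\,\delta^{-3/5}|\log\delta|^{-1/5})$ uniformly in $q$.
\end{thm}

In the case $q=1$ the first terms are
\[
\inf_T\int_T^{T+\delta}|\zeta(1+it)|^{\pm1}dt
=C_\pm\Big(\delta^2+\frac{b_1}{12}\delta^4+\Big(\frac{b_2}{80}+\frac{7b_1^2}{1440}\Big)\delta^6+O(\delta^8)\Big).
\]

\subsection{How large is the remainder?}
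Since the series converges, one may ask whether it gives the infimum exactly for small $\delta$. It does not. Let $\rho$ run over the nontrivial zeros of $\zeta(s)$, with multiplicity, and put
\[
\Theta=\sup_\rho\Re(\rho),\qquad X=e^{2\pi/\delta}.
\]

\begin{thm}\label{T2}
For either sign, uniformly for $0<q\le\infty$ and $0<\delta\le\delta_0$,
\[
E(\delta)=\frac{\delta^2}{\pi^2}\Big(X^{-1/2}+\frac12\sum_\rho\frac{X^{\rho-1}}{(\rho-1)^2}+O\big(X^{\Theta-1}\delta\log^2\delta\big)\Big).
\]
In particular $E(\delta)\ll\delta^2e^{-2\pi(1-\Theta)/\delta}$.
\end{thm}

The last exponent is best possible, whatever the value of $\Theta$.

\begin{thm}\label{T3}
Fix the sign and $0<q\le\infty$.
\begin{itemize}
\item[$(i)$] If the Riemann hypothesis is true, then for all small $\delta$
\[
0.97\,\frac{\delta^2}{\pi^2}e^{-\pi/\delta}<E(\delta)<1.03\,\frac{\delta^2}{\pi^2}e^{-\pi/\delta}.
\]
\item[$(ii)$] If it is false, then $E(\delta)=\Omega_\pm(X^{\Theta-1-\epsilon})$ as $\delta\to0$, for every $\epsilon>0$.
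\end{itemize}
\end{thm}

Theorems \ref{T2} and \ref{T3} give at once:

\begin{cor}
Unconditionally, $\limsup_{\delta\to0}\delta\log|E(\delta)|=-2\pi(1-\Theta)$. For either sign and any $q$, the Riemann hypothesis is equivalent to the bound $E(\delta)\ll e^{-\pi/\delta}$. It is also equivalent to the inequality $m_q^\pm(\delta)>C_\pm\delta e^{A(\delta)}$ for all small $\delta$.
\end{cor}

\begin{rem}\label{R1}
All these statements remain true, with the same $A(\delta)$, for $\liminf_{T\to\infty}$ in place of $\inf_T$. They are also true for the infimum over all vertical segments of length $\delta$ in $\Re(s)>1$.
\end{rem}

\begin{rem}
The recent preprint \cite{OAI} gives $\Theta\le7/8$. With this, Theorem \ref{T2} yields $E(\delta)\ll\delta^2e^{-\pi/(4\delta)}$. None of our proofs uses that result.
\end{rem}

\subsection{The method}
Andersson obtains \eqref{old} by applying Jensen's inequality and optimizing each Euler factor separately. This leads him to twist the Euler product by the signs of $\sin(\frac\delta2\log p)$. We start from this idea. Jensen's inequality loses something here, because the twisted product does not have exactly constant modulus. We therefore insert a weight and move the sign changes, choosing both so that nothing is lost when the primes are replaced by their expected density. Finding the sign changes as an $\ell^2$ perturbation of an arithmetic progression resembles the treatment of the H\"ormander--Bernhardsson function in \cite{BORS}.

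The remainder then measures the irregularity of the primes near $X$. Its fixed sign under the Riemann hypothesis is caused by the squares of primes, as in the criteria of Nicolas \cite{Nic} and Robin \cite{Rob}. Theorem \ref{T3}$(ii)$ is proved by a moment version of Landau's oscillation argument (see \cite[Chapter 15]{MV}).

\section{An extremal problem without primes}

\subsection{Sign functions}
Write $\av f=\frac12\int_{-1}^1f(x)dx$ and $\|f\|_q=\av{|f|^q}^{1/q}$, with the sup-norm for $q=\infty$. Let $H$ be the Banach algebra of even, absolutely continuous, complex functions on $[-1,1]$ with $\|f\|=\|f\|_\infty+\|f'\|_2<\infty$. Let $H_0$ be the subspace where $\av f=0$. For $a=(a_n)_{n\ge1}\in\ell^2$ with $\|a\|<1$ put
\[
v_0=0,\qquad v_n=n\pi+a_n,\qquad P_a(x)=2\sum_{n\ge1}(-1)^n\int_{n\pi}^{v_n}\frac{\cos vx}v\,dv .
\]
If $a$ is real, let $\omega_a(v)=(-1)^n$ for $v_n\le v<v_{n+1}$, and put
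\[
\eta_a=1-\omega_a,\qquad \Psi_a(z)=\int_0^\infty\eta_a(v)e^{-zv}\frac{dv}v\qquad(\Re z>0).
\]
The case $a=0$ of the next lemma is the computation in \cite[Lemma 3]{And1}.

\begin{lem}\label{L1}
As $\sigma\to0^+$ we have
\[
\Re\Psi_a(\sigma+ix)\to P_a(x)-\log|x|-\gamma-\log2,
\]
both pointwise for $0<|x|<1$ and in $L^1(-1,1)$.
\end{lem}

\begin{proof}
Wallis' product gives $\int_0^y\eta_0(v)dv/v=\log(y/2)+o(1)$ as $y\to\infty$. By partial integration, $\Psi_0(z)=-\log z-\gamma-\log2+o(1)$ as $z\to0^+$. Summing a geometric series gives $\Psi_0'(z)=(\tanh(\pi z/2)-1)/z$. Hence
\[
\Psi_0(z)=-\log z-\gamma-\log2+\int_0^z\tanh\frac{\pi y}2\,\frac{dy}y .
\]
The last integral is purely imaginary for $z=ix$, $|x|<1$, and the singularities at $0,\pm i$ are logarithmic. This settles the case $a=0$. In general $(\eta_a-\eta_0)/v$ is integrable, since $\sum|a_n|/n<\infty$, and its cosine transform is $P_a$.
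\end{proof}

\subsection{The extremal weight}

\begin{prop}\label{P1}
There are $r_0>0$ and bounded holomorphic maps
\[
(g,\kappa)\mapsto a\in\ell^2,\quad w\in H,\quad V\in\mathbb C\qquad(g\in H,\ \|g\|<2r_0,\ |\kappa|<2)
\]
with $\|a\|<1$, $\av w=1$ and $\|a\|+\|w-1\|+|V|\ll\|g\|$, such that the following holds. Let $g$ be real with $\|g\|<r_0$, and let $\kappa=q/(q+1)$ with $0<q\le\infty$. Then $a$ and $V$ are real, $w>0$, and:
\begin{itemize}
\item[$(i)$] $g+P_a=V+q^{-1}\log w$. In particular $\|e^{g+P_a}\|_q=e^V$.
\item[$(ii)$] The function $W(v)=\av{w\cos vx}$ satisfies $W(v_n)=0$ for $n\ge1$, and $\omega_aW=|W|$. The function $vW(v)-\sin v$ and its first two derivatives are $O(\|g\|)$ on the real line.
\item[$(iii)$] $V(g+\xi)=V(g)+\av{w\xi}+O(\|\xi\|^2)$ for real $\xi\in H$ with $\|g+\xi\|<r_0$.
\item[$(iv)$] $V(g)=\av g+\frac\kappa2\big(\av{g^2}-\av g^2\big)+O(\|g\|^3)$.
\end{itemize}
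All constants are absolute.
\end{prop}

\begin{proof}
For $f\in H$ define a sequence $\Phi(a,f)$ by
\[
\Phi(a,f)_n=(-1)^nv_n\av{f\cos v_nx}=f(1)\sin a_n-(-1)^n\int_0^1f'(x)\sin(v_nx)\,dx .
\]
Insert the expansion $\sin v_nx=\sum_{j\ge0}\frac{(a_nx)^j}{j!}\sin(n\pi x+\frac{j\pi}2)$. By Bessel's inequality, the $j$th term contributes a sequence of norm $O(\|a\|^j\|f\|/j!)$. So $\Phi$ is holomorphic with values in $\ell^2$. Likewise $P_a(0)=2\sum(-1)^n\log(1+a_n/(n\pi))$ and
\[
P_a'(x)=-2\sum_{j\ge0}\frac{x^j}{(j+1)!}\sum_{n\ge1}(-1)^na_n^{j+1}\sin\Big(n\pi x+\frac{j\pi}2\Big),
\]
so Parseval's identity shows that $a\mapsto P_a$ is holomorphic with values in $H$. Its derivative at $0$ is
\[
Da=2\sum_{n\ge1}(-1)^na_n\frac{\cos n\pi x}{n\pi}.
\]
This is an isomorphism from $\ell^2$ onto $H_0$, with inverse $\Phi(0,\cdot)$.

Consider the following system for $(a,\psi)\in\ell^2\times H_0$:
\begin{equation}\label{sys}
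P_a-\av{P_a}-(1-\kappa)\psi=\av g-g,\qquad D\Phi(a,e^{\kappa\psi})=0 .
\end{equation}
The left sides vanish at $(0,0)$. Their linear parts are
\begin{equation}\label{lin}
y_1=Da-(1-\kappa)\psi,\qquad y_2=Da+\kappa\psi,
\end{equation}
and these are inverted by $\psi=y_2-y_1$, $Da=\kappa y_1+(1-\kappa)y_2$. The holomorphic implicit function theorem therefore applies, uniformly for $|\kappa|\le2$. For small $g$ it gives a unique small solution. The solution is holomorphic in $(g,\kappa)$, real for real data, and satisfies $\|a\|\ll\|g\|$ and $\psi=g-\av g+O(\|g\|^2)$. Put
\begin{equation}\label{defV}
w=\frac{e^{\kappa\psi}}{\av{e^{\kappa\psi}}},\qquad V=\av{g+P_a}+\frac{1-\kappa}\kappa\log\av{e^{\kappa\psi}} .
\end{equation}
The singularity at $\kappa=0$ is removable. Since $(1-\kappa)/\kappa=1/q$, the first equation in \eqref{sys} is $(i)$.

The second equation says that $W(v_n)=0$. The estimates in $(ii)$ follow from
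\[
vW(v)-\sin v=(w(1)-1)\sin v-\int_0^1w'(x)\sin(vx)\,dx .
\]
If $r_0$ is small, they show that $vW(v)$ has exactly one zero in each interval $[n\pi-1,n\pi+1]$, that it is simple, and that there are no other real zeros. Hence $\omega_aW=|W|$.

Now differentiate $(i)$ with respect to $g$ in the direction $\xi$. We get
\[
\xi+2\sum_n(-1)^n\dot a_n\frac{\cos v_nx}{v_n}=\dot V+\frac{\dot w}{qw}.
\]
Multiply by $w$ and average. As $W(v_n)=0$ and $\av{\dot w}=0$, we find $\dot V=\av{w\xi}$. Then $(iii)$ follows from Cauchy's estimates. Finally $w=1+\kappa(g-\av g)+O(\|g\|^2)$, and integrating $\dot V$ along the segment from $0$ to $g$ gives $(iv)$.
\end{proof}

\subsection{The power series}
From now on $\delta$ is small and
\[
h=\delta/2,\qquad g(x)=G(hx),\qquad A(\delta)=V(g).
\]
The symbols $a,v_n,w,W$ refer to this $g$. The map $h^2\mapsto g$ is holomorphic and $\|g\|\ll h^2$. So $a$, $\psi$ and $A$ are power series in $h^2$ without constant term, convergent in a disc independent of $q$.

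\begin{lem}\label{L2}
We have $A(\delta)=\sum c_k\delta^{2k}$ with $c_k$ as described in Theorem \ref{T1}.
\end{lem}

\begin{proof}
The values of $c_1$ and $c_2$ follow from Proposition \ref{P1}$(iv)$, since $\av{x^2}=1/3$ and $\av{x^4}=1/5$.

Write $a=\sum a^{(k)}h^{2k}$ and $\psi=\sum\psi^{(k)}h^{2k}$. We claim that $a_n^{(k)}$ is an odd polynomial in $1/(n\pi)$ and $\psi^{(k)}$ is an even polynomial in $x$, both with coefficients in $\mathbb Q[\kappa,b_1,\dots,b_k]$. By the Fourier series of the Bernoulli polynomials,
\[
F_m(x)=\sum_{n\ge1}(-1)^n\frac{\cos n\pi x}{(n\pi)^{2m}}\qquad(|x|\le1,\ m\ge1)
\]
is an even rational polynomial of degree $2m$. So $D$ maps the sequences of the claimed kind onto the polynomials of the claimed kind with mean zero.

Comparing coefficients of $h^{2k}$ in \eqref{sys} gives the equations \eqref{lin} for $(a^{(k)},\psi^{(k)})$, with $y_1,y_2\in H_0$ formed from $b_k$ and the earlier coefficients. By induction it suffices to check that $y_1$ and $y_2$ are polynomials of the claimed kind. The expansion
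\[
P_a=2\sum_n(-1)^n\sum_{j\ge1}\frac{a_n^j}{j!}\,\partial_v^{j-1}\frac{\cos vx}v\Big|_{v=n\pi}
\]
produces at each order a finite combination of the even polynomials $x^iF_m^{(i)}(x)$. This deals with $y_1$. Next, partial integration gives
\[
\Phi(a,x^{2j})_n=\alpha_j(1/v_n)\sin a_n+\beta_j(1/v_n)\cos a_n,
\]
where $\alpha_j$ is an even and $\beta_j$ an odd rational polynomial. This expression changes sign when $n\pi$ and $a_n$ both do, so at each order it gives an odd polynomial in $1/(n\pi)$. This deals with $y_2$. The claim follows, and \eqref{defV} gives the lemma.
\end{proof}

\section{The lower bound}

\subsection{Sums over primes}
Define
\[
\Delta(u)=\sum_{p\le e^u}\frac{\log p}p-u-B,\qquad S(u)=\int_u^\infty\Delta(y)\,dy,
\]
where the constant $B$ is chosen so that $\Delta(u)\to0$. The prime number theorem with the Vinogradov--Korobov error term \cite[Chapter 12]{Ivic} gives
\begin{equation}\label{pnt}
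\Delta(u),\ S(u)\ll\exp\big(-cu^{3/5}(\log u)^{-1/5}\big)\qquad(u\ge2).
\end{equation}
By Ingham's theorem \cite{Ing}, $\sum_{y<p\le y+z}\log p\sim z$ as $y\to\infty$, uniformly for $y^{2/3}\le z\le y$. Cutting $[u,u']$ into pieces of length $e^{-u/3}$ and one shorter piece, we deduce that for every $\epsilon>0$
\begin{equation}\label{short}
|\Delta(u')-\Delta(u)|\le\epsilon(u'-u)+2e^{-u/3}\qquad(u'\ge u\ge u(\epsilon)).
\end{equation}

Put
\[
u_n=v_n/h,\qquad \lambda=u_1=\frac{2\pi}\delta+O(\delta),
\]
and
\[
L=\sum_p\frac{\eta_a(h\log p)W(h\log p)}p-\int_0^\infty\eta_a(v)W(v)\frac{dv}v .
\]
Since $\eta_aW=W-|W|$ and $W(v)\ll1/v$, the sum and the integral converge absolutely and depend continuously on $\delta$. We define $E(\delta)$ by \eqref{defE}, and will show that it is very close to $L$.

\subsection{Jensen's inequality with a weight}

\begin{prop}\label{P2}
For all real $T$ and all $\sigma\ge1$,
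\[
\log\|\zeta(\sigma+iT+ihx)^{\pm1}\|_q\ge\log(C_\pm\delta)+A(\delta)+L-O(e^{-\lambda}).
\]
\end{prop}

\begin{proof}
Let $F(x)=\pm\log|\zeta(\sigma+iT+ihx)|$. Jensen's inequality for the probability measure $w\,dx/2$ gives
\begin{equation}\label{jensen}
\log\|e^F\|_q\ge\av{wF}-q^{-1}\av{w\log w},
\end{equation}
and this is trivially true for $q=\infty$. From the Euler product,
\[
\av{wF}=\pm\sum_pf_p(p^{1-\sigma-iT}),\qquad f_p(z)=\Re\sum_{k\ge1}\frac{W(kh\log p)}{kp^k}z^k .
\]
The case $\sigma=1$ follows from $\sigma>1$ by dominated convergence, because $W(v)\ll1/v$ and $F$ has at worst a logarithmic singularity. In the same way,
\begin{equation}\label{base}
\pm\sum_pf_p(\mp1)=\av{w\log|Z_\pm(1+ihx)|}=\log(hZ'_\pm(1))+\av{w(g+\log|x|)}.
\end{equation}

Let $p\le e^\lambda/2$ and $v=h\log p$. For $0<\theta<\pi$ we have
\[
-\frac p{\sin\theta}\,\frac d{d\theta}f_p(e^{i\theta})=\sum_{k\ge1}\frac{\sin k\theta}{\sin\theta}\,W(kv)\,p^{1-k}.
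\]
We show that this is positive. With $W$ replaced by $1$, the sum is $|1-e^{i\theta}/p|^{-2}\ge4/9$. As $|W(kv)-1|\le k^2v^2/2$, the replacement changes it by at most $v^2\sum k^32^{-k}=26v^2$. This suffices when $v\le1/10$. Otherwise $1/10<v\le v_1-h\log2$, and the first term is $W(v)\gg h$ by Proposition \ref{P1}$(ii)$. The other terms then total at most $6/p\le6e^{-1/(10h)}$ in absolute value, so the sum is again positive.

Since $f_p$ is harmonic, it follows that $\pm f_p(z)\ge\pm f_p(\mp1)$ for $|z|\le1$. Note that $\eta_a(v)=0$ for these primes. For $p>e^\lambda/2$ and $|z|\le1$ we use
\[
\pm f_p(z)\ge-\frac{|W(v)|}p-O(p^{-2})=\pm f_p(\mp1)+\frac{\eta_a(v)W(v)}p-O(p^{-2}).
\]
Lemma \ref{L1} gives
\[
\int_0^\infty\eta_a(v)W(v)\frac{dv}v=\av{w(P_a-\log|x|)}-\gamma-\log2 .
\]
We sum over $p$ and use \eqref{base} together with $hZ_\pm'(1)e^{-\gamma}/2=C_\pm\delta$. This gives
\[
\av{wF}\ge\log(C_\pm\delta)+\av{w(g+P_a)}+L-O(e^{-\lambda}).
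\]
Now apply \eqref{jensen} and Proposition \ref{P1}$(i)$.
\end{proof}

\section{The upper bound}

\subsection{Approximating twisted Euler products}
The next lemma is a standard consequence of Bohr's method; compare \cite[Lemma 5]{And1}. We prove the form that we need.

\begin{lem}\label{L3}
Let $\chi(p)\in\{1,-1\}$ and $\zeta_\chi(s)=\prod_p(1-\chi(p)p^{-s})^{-1}$. If $\sum\chi(p)p^{-1-it}$ converges uniformly for $|t|\le t_0$, where $t_0\le1/8$, then
\[
\liminf_{T\to\infty}\max_{|t|\le t_0}\Big|\frac{\zeta(1+iT+it)}{\zeta_\chi(1+it)}-1\Big|=0 .
\]
\end{lem}

\begin{proof}
Put
\[
J(s)=\zeta(s)\prod_{p\le y}(1-p^{-s})-1,\qquad Q(T)=\prod_{p\le y}(1+\chi(p)p^{-iT})^N .
\]
Let $\mathbb E$ denote the upper limit, as $T_0\to\infty$, of the average over $T_0\le T\le2T_0$ with weight proportional to $|Q(T)|^2$.

The partial sums of the Dirichlet series of $\zeta(s)$ approximate it in mean square on vertical lines, uniformly for $3/4\le\sigma\le5/4$ (see \cite[\S\S4.11, 7.2]{Tit}). Hence Parseval's formula holds for $Q(T)J(s+iT)$. The integers occurring in $Q$ have only prime factors $\le y$. Those occurring in $J$ exceed $1$ and have only prime factors $>y$. So all their products are distinct, and
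\[
\mathbb E|J(s+iT)|^2\le\sum_{n>y}n^{-3/2},
\]
uniformly for $|s-1|\le1/4$. Integrating over this disc and using subharmonicity, we get $\mathbb E\max_{|t|\le t_0}|J(1+iT+it)|^2\ll y^{-1/2}$, with a constant independent of $N$. Parseval's formula also gives $\mathbb E|p^{-iT}-\chi(p)|^2=2/(N+1)$ for $p\le y$.

Taking $N$ large, we find arbitrarily large $T$ for which $J(1+iT+it)\ll y^{-1/4}$ on $|t|\le t_0$, while each $p^{-iT}$ with $p\le y$ is as close to $\chi(p)$ as we wish. Letting $y\to\infty$ proves the lemma.
\end{proof}

\subsection{Choosing the signs}
Put
\[
R=\sum_{n\ge1}\Delta(u_n)^2+\lambda^{-3}\int_\lambda^\infty u^2\Delta(u)^2du+e^{-2\lambda/3}.
\]

\begin{prop}\label{P3}
We have
\[
\liminf_{T\to\infty}\log\|\zeta(1+iT+ihx)^{\pm1}\|_q\le\log(C_\pm\delta)+A(\delta)+L+O(h^2R).
\]
\end{prop}

\begin{proof}
\emph{Step 1: moving Lebesgue measure to the primes.}
Cut $(-B,\infty)$ into consecutive intervals $I_2,I_3,I_5,\dots$ of lengths $|I_p|=(\log p)/p$. The right endpoint of $I_p$ is $\log p+\Delta(\log p)$. For $u\in I_p$ put $\tau=\tau(u)=\log p$ and $r(u)=\tau-u$. Then $r(u)=-\Delta(\tau)+O(\tau e^{-\tau})$. Using \eqref{short} with $\epsilon=1/4$, and $|\tau-y|\le|r(u)|+|u-y|$, we get for large $u$
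\begin{equation}\label{rb}
|r(u)|\le\tfrac43|\Delta(y)|+\tfrac13|u-y|+O(e^{-u/3})\qquad(|u-y|\le1).
\end{equation}
The case $y=u$ and the Cauchy--Schwarz inequality give $h^2(\int_\lambda^\infty|r|\,du)^2\ll R$.

Let $\phi(u,x)=\cos(hux)/u$. For real $b\in\ell^2$ with $\|b\|<1$ put
\[
\xi_b(x)=\int\eta_b(hu)\big(\phi(\tau(u),x)-\phi(u,x)\big)\,du,
\]
and write $\xi=\xi_a$. Both $\partial_u\phi$ and $\partial_u\partial_x\phi$ are $O(h^2)$ for $u\ge1/h$ and $|x|\le1$. Hence $\xi\in H$ and
\begin{equation}\label{xib}
\|\xi\|^2\ll h^4\Big(\int_\lambda^\infty|r|\,du\Big)^2\ll h^2R .
\end{equation}
From the definitions,
\[
\av{w\xi}-L=\int\big(\eta_a(hu)-\eta_a(h\tau)\big)\frac{W(h\tau)}\tau\,du .
\]
The integrand vanishes unless some $u_n$ lies between $u$ and $\tau(u)$. In that case $|u-u_n|$ and $|\tau-u_n|$ are at most $|r(u)|$, and \eqref{rb} with $y=u_n$ gives $r(u)\ll|\Delta(u_n)|+e^{-u_n/3}$. Also $W(h\tau)/\tau\ll h^2|\tau-u_n|$, because $W(v_n)=0$ and $|W'|\le1$. Therefore $\av{w\xi}=L+O(h^2R)$. By \eqref{xib} and Proposition \ref{P1}$(iii)$,
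\begin{equation}\label{Vxi}
V(g+\xi)=A(\delta)+L+O(h^2R).
\end{equation}

\emph{Step 2: correcting the sign changes.}
Let $b$ be the sequence that Proposition \ref{P1} associates with $g+\xi$. Let $d_n$ be the distance from $u_n$ to the $n$th sign change of $\omega_b(hu)$. By \eqref{xib},
\[
\sum_nd_n^2=h^{-2}\|b-a\|^2\ll h^{-2}\|\xi\|^2\ll R .
\]
Using \eqref{rb} with $y=u_n$ again, we obtain
\begin{equation}\label{xidiff}
\|\xi_b-\xi\|_\infty\ll h^2\sum_nd_n\big(|\Delta(u_n)|+d_n+e^{-u_n/3}\big)\ll h^2R .
\end{equation}

\emph{Step 3: the Euler product.}
Let $\omega(p)$ be the value of $\omega_b(hu)$ at the midpoint of $I_p$, and put $\chi(p)=\mp\omega(p)$. For $s=1+hz$ with $\Re z>0$ we have
\[
\zeta_\chi(s)^{\pm1}=Z_\pm(s)\prod_{\omega(p)=-1}\frac{1+p^{-s}}{1-p^{-s}} .
\]
The primes in this product are $\gg e^\lambda$. The primes for which $I_p$ contains a sign change of $\omega_b(hu)$ satisfy $\sum1/p\ll\sum e^{-u_n}\ll e^{-\lambda}$. Hence
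\[
\pm\log|\zeta_\chi(s)|=\log|Z_\pm(s)|+\Re\Psi_b(z)
+\Re\int\eta_b(hu)\Big(\frac{e^{-hz\tau}}\tau-\frac{e^{-hzu}}u\Big)du+O(e^{-\lambda}).
\]

The same comparison applies to tails on the line $\Re z=0$. Since $r(u)$ and $(\omega_b-\omega_0)/v$ are integrable, the tails of $\sum\omega(p)p^{-1-ihx}$ differ by $o(1)$ from those of $\int^\infty\omega_0(v)e^{-ivx}dv/v$, uniformly for $|x|\le1$. Summing a geometric series with ratio $-e^{-i\pi x}$ shows that $\int_0^y\omega_0(v)e^{-ivx}dv$ is bounded for $y>0$ and $x$ in a compact subset of $(-1,1)$. So the sum over primes converges uniformly on such subsets.

We may now let $z\to ix$, using Abel's theorem, Lemma \ref{L1} and dominated convergence. For $0<|x|<1$ this gives
\[
\pm\log|\zeta_\chi(1+ihx)|=\log(C_\pm\delta)+g(x)+P_b(x)+\xi_b(x)+O(e^{-\lambda}).
\]
By \eqref{xidiff}, Proposition \ref{P1}$(i)$ for $g+\xi$, and \eqref{Vxi},
\begin{equation}\label{model}
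\log\|\zeta_\chi(1+ihx)^{\pm1}\|_q=\log(C_\pm\delta)+A(\delta)+L+O(h^2R).
\end{equation}

\emph{Step 4: the endpoints.}
For $h'<h$, Lemma \ref{L3} gives
\[
\liminf_{T\to\infty}\|\zeta(1+iT+ih'x)^{\pm1}\|_q\le(h/h')^{1/q}\,\|\zeta_\chi(1+ihx)^{\pm1}\|_q .
\]
Insert \eqref{model}, fix $h'$, and let $h\downarrow h'$. The quantities $A$, $L$ and $u_n$ are continuous in $h$. A jump of $\Delta$ at $u$ is at most $ue^{-u}$, so \eqref{pnt} and dominated convergence give $\limsup R(h)\ll R(h')$. This proves the proposition at $h'$.
\end{proof}

\section{Proof of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{lem}\label{L4}
We have $\frac12\lambda^2E(\delta)=S(\lambda)+O(R^*)$, where
\[
R^*=\frac{|S(\lambda)|}{\lambda^2}+\sum_{n\ge2}|S(u_n)|+\frac1\lambda\int_\lambda^\infty|S(u)|\,du+R .
\]
\end{lem}

\begin{proof}
Propositions \ref{P2} and \ref{P3} give $E(\delta)=L+O(h^2R)$. They give this for the two variants in Remark \ref{R1} as well, since by continuity the infimum over $\Re(s)>1$ is at most the lower limit on $\Re(s)=1$.

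Put $K(u)=\eta_a(hu)W(hu)/u$, so that $L=\int K\,d\Delta$. The function $K$ is continuous and vanishes for $u\le\lambda$. By Proposition \ref{P1}$(ii)$, $K'$ has a jump $-2u_n^{-2}(1+O(h^2))$ at each $u_n$, and $K''(u)\ll h/u^2$ elsewhere. Two partial integrations give
\[
L=-\int S\,dK'=2\sum_{n\ge1}\big(1+O(h^2)\big)\frac{S(u_n)}{u_n^2}+O\Big(h\int_\lambda^\infty\frac{|S(u)|}{u^2}du\Big).
\]
As $h\asymp1/\lambda$, the lemma follows.
\end{proof}

\noindent\emph{Proof of Theorem \ref{T1}.} Combine Lemma \ref{L2}, Lemma \ref{L4} and \eqref{pnt}. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{T2}.}
We use the classical explicit formula, obtained from the residues of $-\frac{\zeta'}\zeta(1+s)e^{us}s^{-2}$:
\[
\sum_{n\le e^u}\frac{\Lambda(n)}n(u-\log n)=\frac{u^2}2-\gamma u+\mathrm{const}-\sum_\rho\frac{e^{(\rho-1)u}}{(\rho-1)^2}+O(e^{-3u}).
\]
Put $\Delta^*(u)=\sum_{n\le e^u}\Lambda(n)/n-u+\gamma$. The formula says that $\int_u^\infty\Delta^*(y)dy$ equals the sum over $\rho$, up to $O(e^{-3u})$. By the prime number theorem,
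\[
\Delta(u)-\Delta^*(u)=\sum_{k\ge2}\sum_{p^k>e^u}\frac{\log p}{p^k}=e^{-u/2}\big(1+O(1/u)\big).
\]
Hence
\begin{equation}\label{Sexp}
S(u)=2e^{-u/2}+\sum_\rho\frac{e^{(\rho-1)u}}{(\rho-1)^2}+O(u^{-1}e^{-u/2}).
\end{equation}

We claim that $R^*\ll\lambda^{-1}e^{(\Theta-1)\lambda}$. If $\Theta=1$, this follows from \eqref{pnt}. If $\Theta<1$, it follows from \eqref{Sexp} and the classical bound $\Delta(u)\ll u^2e^{(\Theta-1)u}$. Finally, replacing $\lambda$ by $2\pi/\delta=\lambda+O(\delta)$ changes the main terms of \eqref{Sexp} by
\[
\ll\delta X^{-1/2}+X^{\Theta-1}\sum_\rho\frac{\min(1,\delta|\rho|)}{|\rho|^2}\ll X^{\Theta-1}\delta\log^2\delta .
\]
Since $2/\lambda^2=(1+O(\delta^2))\,\delta^2/(2\pi^2)$, the theorem follows from Lemma \ref{L4}. \qed

\section{Proof of Theorem \ref{T3}}

Part $(i)$ follows from Theorem \ref{T2}, because on the Riemann hypothesis
\[
\sum_\rho|\rho-1|^{-2}=2+\gamma-\log4\pi=0.046\ldots .
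\]
Part $(ii)$ needs a separate argument. If the supremum $\Theta$ is not attained, the error term in Theorem \ref{T2} may exceed the sum over zeros. We return to Lemma \ref{L4} and show that $R^*$ is small on average compared with $|S|$.

\subsection{The quadratic terms}

\begin{lem}\label{L5}
For every $\epsilon>0$ and all sufficiently large $y$,
\[
\int_y^{y+1}\Delta(u)^2du\le288\,\epsilon\int_y^{y+1}|S(u)|\,du+64e^{-2y/3}.
\]
\end{lem}

\begin{proof}
Let $I=[y,y+1]$. We may assume that \eqref{short} holds and that $|\Delta|\le\epsilon$ on $I$. The points where $|\Delta|\le8e^{-y/3}$ contribute at most $64e^{-2y/3}$.

For any other point $u\in I$ put $z=|\Delta(u)|$, $d=z/(4\epsilon)$ and $J=I\cap(u-d,u+d)$. Then $d\le|J|\le2d$, and $|\Delta-\Delta(u)|\le z/2$ on $J$ by \eqref{short}. So $S$ is monotone on $J$ with $|S'|\ge z/2$, which gives $\int_J|S|\ge zd^2/8$. Hence
\[
\int_J\Delta^2\le\tfrac92dz^2=18\,\epsilon zd^2\le144\,\epsilon\int_J|S| .
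\]
The radii $d$ are bounded below, so finitely many such intervals cover all these points. In a minimal such cover no point lies in more than two intervals. Summing over it proves the lemma.
\end{proof}

\subsection{Landau's argument with moments}
Let $\widehat S(s)=\int_0^\infty S(u)e^{-su}du$. For $\Re s>0$, partial integration gives
\[
\sum_p\frac{\log p}{p^{1+s}}-\frac1s=B+sS(0)-s^2\widehat S(s).
\]
So $\widehat S$ continues meromorphically to $\Re s>-1/2$. It has no pole at $0$, since $S$ is integrable. Its poles in this half-plane are therefore exactly the points $\rho-1$ with $\Re\rho>1/2$. In particular it is holomorphic for $|s|<1/2$.

Suppose that $\Theta>1/2$ and that $(ii)$ fails. Then there are $\nu\in\{1,-1\}$ and $\alpha>1-\Theta$ such that $\nu E(\delta)\le X^{-\alpha}$ for all small $\delta$. Fix $\beta$ with $1-\Theta<\beta<\min(\alpha,1/2)$.

Since $a$ is a power series in $h^2$ without constant term, we have uniformly in $n$
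\[
u_n=\frac{n\pi}h+O(h),\qquad\frac{du_n}{dh}=-\frac{n\pi}{h^2}+O(1).
\]
We may thus take $\lambda$ as the independent variable, and for large $\lambda$
\begin{equation}\label{un}
u_n\ge\tfrac34n\lambda,\qquad\frac{du_n}{d\lambda}\ge1\qquad(n\ge2).
\end{equation}
Lemma \ref{L4} gives, for all large $\lambda$,
\begin{equation}\label{oneside}
\max(\nu S(\lambda),0)\ll e^{-\beta\lambda}+R^*(\lambda).
\end{equation}

For large integers $N$ write
\[
\mathcal I_N(f)=\int_{N/2}^\infty f(\lambda)\lambda^Nd\lambda,\qquad M_N=\mathcal I_N(|S|).
\]
By \eqref{pnt}, $M_N$ is finite and $\int_0^\infty S(u)u^Ndu=(-1)^N\widehat S^{(N)}(0)$. Also
\begin{equation}\label{init}
\int_0^{N/2}|S(u)|u^Ndu\ll(N/2)^N\le2^NN! .
\end{equation}
So Cauchy's estimate on the circle $|s|=\beta$ gives $\mathcal I_N(S)\ll N!\,\beta^{-N}$.

By \eqref{un} and Fubini's theorem, the first three terms of $R^*$ contribute at most
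\[
\Big(\frac4{N^2}+\sum_{n\ge2}\Big(\frac4{3n}\Big)^N+\frac1N\Big)M_N=o(M_N)
\]
to $\mathcal I_N(R^*)$ as $N\to\infty$. In the same way, $\mathcal I_N(R)\ll\mathcal I_N(\Delta^2)+(3/2)^NN!$. On a unit interval in $[N/2,\infty)$ the weight $\lambda^N$ varies by a factor at most $e^2$. So Lemma \ref{L5} gives
\[
\mathcal I_N(\Delta^2)=o(M_N)+O\big((3/2)^NN!\big).
\]

Now $|S|=2\max(\nu S,0)-\nu S$. These estimates and \eqref{oneside} therefore give
\[
M_N\le o(M_N)+O(N!\,\beta^{-N}).
\]
With \eqref{init} we conclude that $\int_0^\infty|S(u)|u^Ndu\ll N!\,\beta^{-N}$. Summing the exponential series shows that $\int_0^\infty|S(u)|e^{\sigma u}du<\infty$ for every $\sigma<\beta$. Thus $\widehat S$ is holomorphic for $\Re s>-\beta$, and $\zeta(s)$ has no zero with real part greater than $1-\beta$. This contradicts $\Theta>1-\beta$. \qed

\begin{thebibliography}{99}

\bibitem{And1} J.~Andersson. On the zeta function on the line $\Re(s)=1$. arXiv:1207.4336, 2012.

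\bibitem{And2} J.~Andersson. Voronin universality on the abscissa of absolute convergence. arXiv:2008.04268, 2020.

\bibitem{And3} J.~Andersson. On the growth of the $L^p$ norm of the Riemann zeta-function on the line $\Re(s)=1$. arXiv:2107.14748, 2021.

\bibitem{BORS} A.~Bondarenko, J.~Ortega-Cerd\`a, D.~Radchenko and K.~Seip. The H\"ormander--Bernhardsson extremal function: a preliminary study. arXiv:2407.00970, 2024.

\bibitem{Ing} A.~E. Ingham. On the difference between consecutive primes. \emph{Quart. J. Math. Oxford}, 8:255--266, 1937.

\bibitem{Ivic} A.~Ivi\'c. \emph{The Riemann zeta-function}. Dover, Mineola, NY, 2003.

\bibitem{MV} H.~L. Montgomery and R.~C. Vaughan. \emph{Multiplicative number theory I. Classical theory}. Cambridge University Press, 2007.

\bibitem{Nic} J.-L. Nicolas. Petites valeurs de la fonction d'Euler. \emph{J. Number Theory}, 17:375--388, 1983.

\bibitem{OAI} OpenAI. The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$. Preprint, github.com/openai/math, 2026.

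\bibitem{Ram} K.~Ramachandra. A remark on $\zeta(1+it)$. \emph{Hardy-Ramanujan J.}, 10:2--8, 1987.

\bibitem{Rob} G.~Robin. Grandes valeurs de la fonction somme des diviseurs et hypoth\`ese de Riemann. \emph{J. Math. Pures Appl.}, 63:187--213, 1984.

\bibitem{Tit} E.~C. Titchmarsh. \emph{The theory of the Riemann zeta-function}. Second edition, revised by D.~R. Heath-Brown. Oxford University Press, 1986.

\end{thebibliography}
\end{document}
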